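\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\overline{\partial}}

\begin{document}

\title{Quasi-Einstein metrics conformal to K\"ahler surface metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $m$-quasi-Einstein equation, $0<m<\infty$, is the equation which, for integers $m\ge2$, characterizes the bases of Einstein warped products with $m$-dimensional fibres. L\"u, Page and Pope found nontrivial solutions on the one-point blow-up of the complex projective plane, and their metrics are conformally K\"ahler. It has been an open question whether there are similar metrics on the two-point blow-up, which carries both a conformally K\"ahler Einstein metric and a K\"ahler-Ricci soliton. We show that there are none, for any $m$. More generally, a compact complex surface with a nontrivial conformally K\"ahler quasi-Einstein metric is the projective plane or a Hirzebruch surface, and the metric is $\mathrm{SU}(2)$-invariant. We assume no symmetry, and no relation between the conformal factor and the potential. We also characterize the L\"u-Page-Pope metrics by the condition that the metric and its Ricci tensor be Hermitian.
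\end{abstract}

\section{Introduction}
Given a real number $m>0$, a Riemannian metric $h$ on a compact manifold is called \emph{$m$-quasi-Einstein} if
\begin{equation}\label{qe}
\Ric^h+\nabla^h df-m^{-1}df\otimes df=\lambda h
\end{equation}
for a constant $\lambda$ and a function $f$, the \emph{potential}. It is \emph{nontrivial} if $f$ is nonconstant. For integers $m\ge2$ these are the base metrics of compact Einstein warped products with $m$-dimensional fibres \cite{kk}. The formal limits $m=0$ and $m=\infty$ correspond to Einstein metrics and gradient Ricci solitons. A metric $h$ on a complex manifold is \emph{conformally K\"ahler} if $h=g/\phi^2$ for a K\"ahler metric $g$ and a positive function $\phi$.

A nontrivial compact quasi-Einstein metric is never K\"ahler \cite{csw}, but it may be conformally K\"ahler. This is the case for the metrics on the one-point blow-up of $\CP^2$ constructed by L\"u, Page and Pope \cite{lpp}, which exist for all $m>1$; see \cite{hall,bhjm}. The same surface carries Page's Einstein metric and the Koiso-Cao soliton. Both of these have counterparts on the two-point blow-up: the conformally K\"ahler Einstein metric of Chen, LeBrun and Weber \cite{clw}, and the K\"ahler-Ricci soliton of Wang and Zhu \cite{wz}.

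Hall \cite{hall} therefore raised the question whether the two-point blow-up also carries nontrivial conformally K\"ahler quasi-Einstein metrics. Batat, Hall, Jizany and Murphy \cite[Section~4]{bhjm} derived constraints on such metrics, assuming them to be toric with Hermitian Ricci tensor, and Hall and Murphy \cite{hm} searched for them numerically.

Earlier classification results in this area rest on additional hypotheses. Maschler's theorem on conformally K\"ahler quasi-Einstein metrics \cite{m11} concerns complex dimensions at least $3$, with $\phi$ a Killing potential and $d\phi\wedge df=0$. For conformally K\"ahler Ricci solitons, \cite{m17} assumes that $d\phi\wedge df=0$, while \cite{rt,drt} assume that $|df|_h$ is locally constant on the regular level sets of $f$.

The first main result of this paper, Theorem~\ref{main}, needs no such hypothesis. It states that, \emph{if a compact complex surface $M$ carries a nontrivial conformally K\"ahler $m$-quasi-Einstein metric, then $M$ is $\CP^2$ or a Hirzebruch surface, and the metric is invariant under a nontrivial action of $\mathrm{SU}(2)$.} In particular $b_2(M)\le2$, so that \emph{the answer to Hall's question is negative for every $m$.}

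The second main result, Theorem~\ref{lpp}, shows that for $m>1$ the L\"u-Page-Pope metrics are the only nontrivial quasi-Einstein Hermitian metrics with Hermitian Ricci tensor on compact complex surfaces. Without the condition on the Ricci tensor, we do not determine which of the symmetric configurations allowed by Theorem~\ref{main} actually occur.

The method comes from Derdzinski's paper on special biconformal changes \cite{d}. There, a K\"ahler form is rescaled by different factors along the complex span of the gradient of a Killing potential and along its orthogonal complement. On a surface, a single trace detects whether the resulting form is closed, and closedness becomes a relation of functional dependence along with a Laplacian condition. The model example is due to LeBrun \cite{lebrun}.

Equation (\ref{qe}) produces a closed form of a similar shape, built from two functions, neither of which is known to be a Killing potential. Section~\ref{cf} applies the trace to this form. The resulting identity yields either one Killing potential, on which all the data depend (Section~\ref{fd}), or two commuting ones (Section~\ref{ta}), except in a degenerate case treated in Section~\ref{lf}. Sections~\ref{fp} and~\ref{mp} show that the case of two potentials cannot occur on a compact surface.

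\section{Preliminaries}\label{pr}
Manifolds are connected, and all given data are smooth. On a K\"ahler surface $(M,g)$, the complex structure, K\"ahler form and Ricci form are denoted by $J,\omega$ and $\rho$. Subscripts $j,k,l$ and their conjugates refer to a unitary frame of $(1,0)$ vectors; on functions they indicate covariant derivatives. Pairs such as $k,\bar k$ are summed over. For a real function $F$ we write $\Box F=F_{k\bar k}=\Delta F/2$, and have $F_kF_{\bar k}=|\nabla F|^2/2$. The Ricci identities and the Leibniz rule give
\begin{equation}\label{ric}
\text{a)}\ F_{jkl}=F_{jlk},\qquad
\text{b)}\ F_{jk\bar k}=(\Box F)_j+R_{j\bar k}F_k,\qquad
\text{c)}\ (F_kG_{\bar k})_j=F_{jk}G_{\bar k}+G_{j\bar k}F_k .
\end{equation}
For a real $(1,1)$-form $\eta$, the closedness criterion of \cite[Section~3]{d} reads
\begin{equation}\label{clo}
d\eta=0\quad\text{if and only if}\quad\eta_{k\bar k,j}=\eta_{j\bar k,k}.
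\end{equation}
In real dimension four, if $h=e^{-2u}g$, then
\begin{equation}\label{conf}
\begin{aligned}
\Ric^h&=\Ric+2(\nabla du+du\otimes du)+(\Delta u-2|\nabla u|^2)g,\\
\nabla^hdF&=\nabla dF+du\otimes dF+dF\otimes du-g(\nabla u,\nabla F)g .
\end{aligned}
\end{equation}
The Hirzebruch surfaces are denoted by $\mathbb F_n$, $n\ge0$. Thus $\mathbb F_0=\CP^1\times\CP^1$, and $\mathbb F_1$ is the one-point blow-up of $\CP^2$.

\section{Killing potentials}\label{kp}
In this section $(M,g)$ is a compact, simply connected, real-analytic K\"ahler surface. A \emph{Killing potential} is a real function $\tau$ with $\tau_{jk}=0$, which means that $J\nabla\tau$ is a Killing field.

A Killing potential on a connected open set extends to $M$. In fact, its Killing field extends by Nomizu's theorem \cite{nomizu}. The extension preserves $\omega$ by analyticity, and so is Hamiltonian.

Let $\tau$ be a nonconstant Killing potential with the range $[\tau_-,\tau_+]$. By \cite[formula (4.3)]{d}, a function $F$ on $M$ with $dF\wedge d\tau=0$ is a smooth function of $\tau\in[\tau_-,\tau_+]$.

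\begin{lemma}\label{ends}
Suppose that $|\nabla\tau|^2=\Theta(\tau)$. Then $\Theta(\tau_\pm)=0$ and $\Theta'(\tau_-)=-\Theta'(\tau_+)>0$. If, in addition, $\tau>0$, there are no constants $c_1,c_2$ and $s\ne0$ such that $\tau\Theta'+(s-1)\Theta=c_1-c_2\tau^2$.
\end{lemma}
\begin{proof}
Differentiating $2\nabla d\tau(\nabla\tau,\cdot)=\Theta'd\tau$ at an extremum, we see that the nonzero eigenvalues of $\nabla d\tau$ there equal $\Theta'(\tau_\pm)/2$. Such eigenvalues exist, as a Killing field is determined by its $1$-jet. The flow of $J\nabla\tau$ thus has the minimal period $4\pi/|\Theta'(\tau_\pm)|$, for either sign, which proves the first claim.

The differential equation would now give $c_1=c_2\tau_+\tau_-\ne0$ and
\[
\int_{\tau_-}^{\tau_+}\tau^{s-2}(c_1-c_2\tau^2)\,d\tau=0 .
\]
With $\tau=(\tau_+\tau_-)^{1/2}e^t$, this says that $e^{st}\sinh t$ has zero integral over an interval centered at $0$, which is false for $s\ne0$.
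\end{proof}

One calls $\tau$ a \emph{special K\"ahler-Ricci potential} if $|\nabla\tau|^2$ and $\Delta\tau$ are functions of $\tau$; see \cite[Section~10]{d}. These were classified by Derdzinski and Maschler \cite{dm}. The set where $d\tau\ne0$ is then the product of $(\tau_-,\tau_+)$ and a circle bundle over a closed Riemann surface $(N,g_N)$. After a constant is added to $\tau$,
\begin{equation}\label{skr}
g=d\tau^2/\Theta+\Theta\,\alpha^2+a(\tau)\,g_N,\qquad a=1\ \text{ or }\ a=|\tau|,
\end{equation}
where $\alpha$ is a connection form with $d\alpha=a'\omega_N$. Either $M$ is the associated $\CP^1$ bundle over $N$, or $a$ vanishes at one of $\tau_\pm$ and $M=\CP^2$. On horizontal vectors, $\nabla d\tau$ has the eigenvalue $a'\Theta/(2a)$, while the eigenvalue of $\Ric$ differs from $K_N/a$ by a function of $\tau$. Here $K_N$ is the Gaussian curvature of $g_N$.

Next, let $\ell=(\ell_1,\ell_2)$ be a pair of Poisson-commuting Killing potentials with $d\ell_1\wedge d\ell_2\not\equiv0$. Their flows generate a $2$-torus with the moment map $\ell$. We use the following standard facts \cite{delzant}.
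\begin{itemize}
\item The image $\Pi=\ell(M)$ is a convex polygon. The fibres of $\ell$ are the orbits, $\ell$ is a submersion over the interior $\Pi^\circ$, and the volume of $g$ is pushed forward to a multiple of Lebesgue measure.
\item If an affine function $S\ne0$ vanishes on a side of $\Pi$, then $|\nabla S|^2/S$ has a constant limit $c_S\ne0$ on that side. Up to a factor common to all sides, $dS/c_S$ is the primitive inward conormal.
\item If $\Pi$ is a quadrilateral, it has two parallel sides. If $\Pi$ is a triangle, its primitive inward conormals add up to zero.
\end{itemize}
Invariant functions $F$ are treated as functions on $\Pi$. The tensor $F_{jk}$ then is the $(2,0)$ part of the pullback of the affine Hessian $\mathrm D^2F$. Consequently, if $F,G$ are invariant and $g(\nabla F,\nabla G)=0$, then (\ref{ric}.c) gives
\begin{equation}\label{orth}
d_{\nabla G}|\nabla F|^2=\mathrm D^2F(\nabla F,\nabla G)-\mathrm D^2G(\nabla F,\nabla F).
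\end{equation}

\section{The quasi-Einstein equation}\label{qs}
In Sections~\ref{qs}--\ref{mp}, $(M,g)$ is a compact K\"ahler surface, and $h=g/\phi^2$ satisfies (\ref{qe}) with nonconstant $f$. The Bianchi identity provides a constant $\mu$ such that
\begin{equation}\label{kim}
\Delta^hf-|df|_h^2=m(\lambda-\mu e^{2f/m});
\end{equation}
see \cite{kk,csw}. At the extrema of $f$ this gives $\mu e^{2\min f/m}\le\lambda\le\mu e^{2\max f/m}$. The case $\lambda=\mu=0$ is excluded by the maximum principle, and so $\lambda,\mu>0$. Hence $\pi_1M$ is finite \cite{qian}. \emph{Until the end of Section~\ref{mp} we assume $M$ to be simply connected.}

All our data are real-analytic. For $h$ and $f$ this follows as in \cite{dk}, since (\ref{qe}) and (\ref{kim}) form an elliptic system in harmonic coordinates. The form $\phi^{-3}\omega$ solves the twistor equation for self-dual $2$-forms of $h$ (see \cite{pontecorvo}), which is overdetermined elliptic. It is therefore analytic, and so are $\phi$ and $J$. We will often use the resulting fact that an identity between these data, valid on a nonempty open set, holds everywhere.

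Let us set
\[
\sigma=\sqrt{m/(m+2)},\qquad\nu_0=\sigma+1/\sigma>2,\qquad\psi=\phi e^{-f/m},\qquad w=\log\phi+f/2,\qquad\zeta=f/(2\sigma).
\]
Then
\begin{equation}\label{phps}
\phi=e^{w-\sigma\zeta},\qquad\psi=e^{w-\zeta/\sigma},\qquad e^{-2w}=\psi^m\phi^{-m-2}.
\end{equation}
Define $L$ by $2LF=e^{2w}\operatorname{div}(e^{-2w}\nabla F)$. In view of (\ref{conf}), equations (\ref{qe}) and (\ref{kim}) become
\begin{gather}
\Ric+2(\nabla dw+dw\otimes dw-d\zeta\otimes d\zeta)=2\Gamma g,\label{E}\\
2\Gamma=\lambda\phi^{-2}-2L\log\phi=\mu\psi^{-2}-2L\log\psi.\label{gam}
\end{gather}
Let $P,Q$ be given by
\begin{equation}\label{PQ}
2(P-\sigma Q)=\lambda\phi^{-2},\qquad2(P-Q/\sigma)=\mu\psi^{-2}.
\end{equation}
Then $e^{2w}P$ and $e^{2w}Q$ are nonconstant analytic functions of $\zeta$, and
\begin{equation}\label{dPQ}
dP=-2P\,dw+2Q\,d\zeta,\qquad dQ=-2Q\,dw+2(\nu_0Q-P)\,d\zeta .
\end{equation}
With the notation
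\[
A=w_kw_{\bar k},\qquad b=w_k\zeta_{\bar k},\qquad C=\zeta_k\zeta_{\bar k},\qquad\Psi=\Gamma-A+C,
\]
the equalities (\ref{gam}), that is, $L\zeta=Q$ and $Lw=P-\Gamma$, read
\begin{equation}\label{box}
\Box\zeta=Q+b+\bar b,\qquad\Box w=P-\Psi+A+C .
\end{equation}

\section{The closed form}\label{cf}
The $(2,0)$ part of (\ref{E}) is
\begin{equation}\label{wjk}
w_{jk}=-w_jw_k+\zeta_j\zeta_k .
\end{equation}
In particular, $w$ is nonconstant. The $(1,1)$ part of (\ref{E}) states that
\begin{equation}\label{eta}
\eta=\Gamma\omega-i\pa w\wedge\bpa w+i\pa\zeta\wedge\bpa\zeta
\end{equation}
equals $\rho/2+i\pa\bpa w$. Thus $\eta$ is closed and represents a positive multiple of $c_1(M)$. When $w$ and $\zeta$ are functions of one Killing potential, $\eta$ is a form of the type studied in \cite[Sections 4--6]{d}, and $\Psi$ is its eigenvalue along the gradient of that potential.

Let $M'$ be the dense open set on which $d\zeta\ne0$.

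\begin{lemma}\label{key}
There is an analytic function $\nu:M'\to\mathbb C$ such that, on $M'$,
\begin{gather}
\zeta_{jk}=-w_j\zeta_k-\zeta_jw_k+\nu\zeta_j\zeta_k,\qquad\pa\nu\wedge\pa\zeta=0,\label{zjk}\\
\pa\Psi=(\Psi-2C-P)\,\pa w+(Q+\nu C)\,\pa\zeta,\label{T}\\
\im\bigl[\zeta_{\bar j}(2w+\log C)_j\bigr]=C\im\nu.\label{tr}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating (\ref{wjk}) and using (\ref{ric}.a), we find that $(\zeta_{jl}+w_j\zeta_l+\zeta_jw_l)\zeta_k$ is symmetric in $k,l$. This gives the first part of (\ref{zjk}). Differentiating that in turn, we see that $\zeta_{jkl}-\nu_l\zeta_j\zeta_k$ is symmetric in $k,l$, which gives the second part. Consequently,
\begin{equation}\label{con}
w_{jk}w_{\bar k}=-Aw_j+\bar b\,\zeta_j,\qquad\zeta_{jk}\zeta_{\bar k}=-Cw_j+(\nu C-b)\zeta_j .
\end{equation}
For the form (\ref{eta}), criterion (\ref{clo}) reads
\[
(2\Gamma-A+C)_j=\Gamma_j-w_{jk}w_{\bar k}-w_j\Box w+\zeta_{jk}\zeta_{\bar k}+\zeta_j\Box\zeta ,
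\]
and (\ref{con}) with (\ref{box}) turn this into (\ref{T}). Finally, $\zeta_{\bar j}C_j=\nu C^2-2bC+\zeta_{j\bar k}\zeta_{\bar j}\zeta_k$. The last term is real, and (\ref{tr}) follows.
\end{proof}

The argument now splits according to the behavior of the forms
\[
\Lambda=i\pa\zeta\wedge\bpa\zeta\wedge i\pa\bpa\zeta,\qquad\beta=\pa w\wedge\pa\zeta .
\]
On $M'$, the zeros of $\Lambda$ are those of the Levi form of the level sets of $\zeta$.

\section{Levi-flat level sets}\label{lf}
\begin{proposition}\label{flat}
If $\Lambda\equiv0$, then $(M,g)$ is a K\"ahler product of two $2$-spheres, the second of which is round, and $w,\zeta$ are functions on the first.
\end{proposition}
\begin{proof}
In a unitary frame with $\zeta_2=0$, at a point of $M'$, we have $\zeta_{2\bar2}=0$, and so $\det[\zeta_{j\bar k}]=-|\zeta_{1\bar2}|^2$. Since $\int_M(i\pa\bpa\zeta)^2=0$, it follows that $\zeta_{j\bar k}=\kappa\zeta_j\zeta_{\bar k}$ for a real function $\kappa$ on $M'$. Hence $\gamma=i\pa\zeta\wedge\bpa\zeta$ is closed, and $d\kappa\wedge\gamma=0$. The kernel of $\gamma$ foliates $M'$ by complex curves, along which $\zeta$ and $\kappa$ are constant.

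If $V$ is a $(1,0)$ vector tangent to a leaf, (\ref{ric}.c), (\ref{wjk}) and (\ref{con}) give $VC=-C\,Vw$ and $Vb=-b\,Vw$. Along each leaf, $e^w\Box\zeta=\kappa e^wC$ is therefore constant, and $e^wb$ is antiholomorphic. By (\ref{box}), $e^wQ$ is harmonic along the leaves.

As $e^{2w}Q$ is a function of $\zeta$, nonzero on a dense set, we get $\gamma\wedge\pa\bpa e^{-w}=0$ on $M$. Multiplying by $e^{-w}$ and integrating by parts, we obtain $\beta=0$.

Now (\ref{zjk}) shows that the line spanned by $\pa\zeta$ is parallel on $M'$. By analyticity and de Rham's theorem, $M$ is a product of two spheres, with $w,\zeta$ depending only on the first. By (\ref{E}), the Gaussian curvature of the second is $2\Gamma$. This is a function on the first sphere, and hence is constant.
\end{proof}

\section{Functional dependence}\label{fd}
\begin{proposition}\label{dep}
If $\Lambda\not\equiv0$ and $\beta\equiv0$, then $w,\zeta$ are functions of a special K\"ahler-Ricci potential $\tau$, and {\rm(\ref{skr})} holds with $a=|\tau|$ and a round sphere $(N,g_N)$.
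\end{proposition}
\begin{proof}
On $M'$ we have $\pa w=\theta\,\pa\zeta$. If $\theta$ were nonreal on an open set, the common level sets of $w$ and $\zeta$ would be complex curves there, and $\Lambda$ would vanish. So $dw=\theta\,d\zeta$.

We work on a small open set where $\theta$ is a nonzero function of $\zeta$, and write $(\ )'=d/d\zeta$. By (\ref{wjk}) and (\ref{zjk}),
\[
\zeta_{jk}=(\nu-2\theta)\zeta_j\zeta_k,\qquad\theta(\nu-2\theta)=1-\theta^2-\theta'.
\]
Thus $\nu$ is a real function of $\zeta$, and a nonconstant solution of $\tau''+(\nu-2\theta)\tau'=0$ is a Killing potential. Equation (\ref{T}) becomes
\begin{equation}\label{T1}
d\Psi=[(\Psi-P)\theta+Q+(\nu-2\theta)C]\,d\zeta .
\end{equation}
Hence $\Psi$, and then also $(\nu-2\theta)C$, are functions of $\zeta$.

Suppose that $\nu\equiv2\theta$. Then $\zeta_{jk}=0$ and $\theta'=1-\theta^2$, while $\Box\zeta=Q+2\theta C$ and $R_{j\bar k}=2\Gamma g_{j\bar k}-2\theta\zeta_{j\bar k}$. Now (\ref{ric}.b) gives $Q'=-2\Psi$, so that $\Psi=P-(\nu_0-\theta)Q$ by (\ref{dPQ}). Substituting this in (\ref{T1}), and using (\ref{dPQ}) again, we get
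\begin{equation}\label{exc}
2(\nu_0-2\theta)P=(4\theta^2-5\nu_0\theta+2\nu_0^2-2)\,Q .
\end{equation}
By (\ref{PQ}), $P/Q$ is a nonconstant meromorphic function of the variable $\zeta$, tending to $\sigma$ as $\zeta\to+\infty$. Since $\nu_0>2$, this excludes $\theta\equiv\pm1$. The other solutions of $\theta'=1-\theta^2$ are meromorphic and tend to $1$. Continuing (\ref{exc}) analytically in $\zeta$, we would obtain
\[
2(\nu_0-2)\sigma=(\nu_0-2)(2\nu_0-1),
\]
which is impossible, as $2\sigma<2<2\nu_0-1$.

Therefore $C$ is a function of $\zeta$, and by (\ref{box}) so is $\Box\zeta$. We extend $\tau$ to $M$. By analyticity and Section~\ref{kp}, the functions $w,\zeta,\Gamma,|\nabla\tau|^2$ and $\Delta\tau$ are all functions of $\tau$. Thus (\ref{skr}) holds, with $a=|\tau|$ since $\Lambda\not\equiv0$. The horizontal part of (\ref{E}) shows that $K_N$ is a function of $\tau$, and hence constant. Finally, $N$ is a sphere because $M$ is simply connected.
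\end{proof}

\begin{remark}
For Ricci solitons, a similar alternative appears in \cite[Section~6]{m17}. At the formal limit $m=\infty$ one has $\nu_0=2$, and (\ref{exc}) holds identically when $\theta=1$. This is why the argument does not exclude the Wang-Zhu soliton.
\end{remark}

\section{A torus action}\label{ta}
\emph{In Sections~\ref{ta}--\ref{mp} we assume that $\Lambda\not\equiv0$ and $\beta\not\equiv0$, and derive a contradiction.}

Where $\beta\ne0$, let $\pa_1,\pa_2$ be the $(1,0)$ vector fields dual to $\pa w,\pa\zeta$, and let $a_1,a_2$ be the two coefficients in (\ref{T}). Note that $a_1$ is real, $\im a_2=C\im\nu$, and $\pa_1\nu=0$ by (\ref{zjk}). Applying $\pa$ to (\ref{T}) we get $\pa_2a_1=\pa_1a_2$. By (\ref{dPQ}) and (\ref{T}), this means that
\begin{equation}\label{D}
\nu\,\pa_1C+2\,\pa_2C=\nu C+Q .
\end{equation}

\begin{lemma}\label{real}
The function $\nu$ is real, and $d\nu\wedge d\zeta=0$.
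\end{lemma}
\begin{proof}
Differentiating (\ref{T}), we have
\[
\Psi_{j\bar k}=(a_1)_{\bar k}w_j+(a_2)_{\bar k}\zeta_j+a_1w_{j\bar k}+a_2\zeta_{j\bar k}.
\]
Let $Z_{1\bar1},Z_{2\bar1}$ be components of $\zeta_{j\bar k}$ in the frame $\pa_1,\pa_2$. Hermitian symmetry of $\Psi_{j\bar k}$, together with $\pa_2a_1=\pa_1a_2$, gives
\[
2\im\pa_1C=-CZ_{1\bar1}\im\nu,\qquad\bpa_1a_2-\pa_1a_2=-2iCZ_{2\bar1}\im\nu .
\]
The left-hand side of the second equality is $C\,\bpa_1\nu-2i\nu\im\pa_1C$. Since $\bpa_1\bar\nu=0$, it follows that
\begin{equation}\label{lin}
2\,\bpa_1\im\nu=-(\nu Z_{1\bar1}+2Z_{2\bar1})\im\nu\qquad\text{wherever }\beta\ne0 .
\end{equation}

Suppose that $\im\nu\not\equiv0$. Some component $\Sigma$ of a regular level set of $\zeta$ then contains a point at which $\im\nu$, $\beta$ and $\Lambda$ are all nonzero. Let $\mathcal H=T\Sigma\cap JT\Sigma$. By (\ref{tr}), $-2C\im\nu$ is the derivative of a function along the Hamiltonian field $J\nabla\zeta$, whose flow preserves a volume form on the compact manifold $\Sigma$. Hence $\im\nu$ changes sign on $\Sigma$. Its zero set is a proper analytic subset disconnecting $\Sigma$, and so contains a two-dimensional submanifold $\Sigma_0$.

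We claim that some open piece of $\Sigma_0$ is a complex curve. Assume first that $\beta\ne0$ on a piece of $\Sigma_0$. Along curves tangent to $\mathcal H$, (\ref{lin}) gives a linear homogeneous differential equation for $\im\nu$. Thus $\im\nu$ vanishes on all short curves of this kind issuing from that piece. As its zero set has no interior in $\Sigma$, the distribution $\mathcal H$ must be tangent to the piece.

Assume next that $\beta=0$ on $\Sigma_0$. By (\ref{wjk}) and (\ref{zjk}), $\nabla^{1,0}\beta=(\nu\,\pa\zeta-2\pa w)\otimes\beta$, and the $1$-form appearing here is $\pa$-closed. In holomorphic coordinates, the coefficient of $\beta$ is therefore a nowhere-zero function times an antiholomorphic one. The zero set of $\beta$ in $M'$ is thus a complex analytic curve, and the claim follows again.

The vector field $T=e^wJ\nabla\zeta$ is tangent to $\Sigma$ and transverse to $\mathcal H$. By (\ref{zjk}), $(e^w\zeta_j)_k=e^w(\nu\zeta_j-w_j)\zeta_k$. Hence, for a $(0,1)$ field $\overline V$ tangent to $\Sigma$, the $(1,0)$ part $\nabla_{\overline V}T^{1,0}$ of $[\overline V,T]$ vanishes. So the flow of $T$ preserves $\mathcal H$. The images of our complex curve under this flow fill an open subset of $\Sigma$ on which $\mathcal H$ is integrable. Thus $\Lambda=0$ there, and so on all of $\Sigma$, contrary to the choice of $\Sigma$.

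Being real, $\nu$ is now annihilated by both $\pa_1$ and $\bpa_1$. Where $\Lambda\ne0$, these fields and their bracket span the complexified tangent spaces of the level sets of $\zeta$. Hence $d\nu\wedge d\zeta=0$.
\end{proof}

For Ricci solitons, a counterpart of the next lemma is due to Ribeiro and Tran \cite[Theorem~1.2]{rt}.

\begin{lemma}\label{umb}
On every sufficiently small connected open set where $\beta\ne0$, the function $C$ is a function of $w$ and $\zeta$, and $\pa_1C+2C\not\equiv0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{real} and (\ref{T}), $d\Psi=a_1dw+a_2d\zeta$. So $\Psi$ and $a_1$, and hence $C$, are functions of $w,\zeta$. On such functions $\pa_1,\pa_2$ act as the partial derivatives.

Suppose that $\pa_1C=-2C$. Then $2\pa_2C=3\nu C+Q$ by (\ref{D}). Let $H$ be the Hessian of $\zeta$ relative to $\tilde g=e^{-2w}g$. Using (\ref{conf}), (\ref{box}), (\ref{zjk}) and (\ref{con}), we get
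\[
H_{jk}=\nu\zeta_j\zeta_k,\qquad H_{k\bar k}=Q,\qquad H_{j\bar k}\zeta_k=C_j+2Cw_j-\nu C\zeta_j=\tfrac12(Q+\nu C)\zeta_j .
\]
Therefore $H=\nu\,d\zeta\otimes d\zeta+\frac12(Q-\nu C)g$, and the $\tilde g$-Hessian of some nonconstant function of $\zeta$ is a multiple of $\tilde g$.

Locally, $\tilde g$ is thus a warped product over an interval, the fibres being the level sets of $\zeta$. By (\ref{E}), $\Ric^{\tilde g}-2\,d\zeta\otimes d\zeta$ is a multiple of $\tilde g$. The three-dimensional fibres are consequently Einstein, and so have constant curvature. It follows that $g$ is conformally flat on an open set, and hence everywhere. By Kuiper's theorem \cite{kuiper}, $M$ is diffeomorphic to $S^4$, which admits no K\"ahler metric.
\end{proof}

Equation (\ref{tr}) now reads $(\pa_1C+2C)\im b=0$. Hence $b$ is real, that is, $w$ and $\zeta$ Poisson-commute. On a small open set, (\ref{wjk}) and (\ref{zjk}) give
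\begin{equation}\label{pot}
[e^wG(\zeta)]_{jk}=e^w(G''+\nu G'+G)\,\zeta_j\zeta_k .
\end{equation}
Two independent solutions of $G''+\nu G'+G=0$ thus yield Killing potentials $\ell_1,\ell_2$ with $d\ell_1\wedge d\ell_2\ne0$. Their extensions to $M$ commute with each other and with $w,\zeta$. So \emph{$(M,g)$ is toric, with the moment map $\ell=(\ell_1,\ell_2)$, and $w,\zeta$ are invariant.} By analytic continuation, the radial vector field $\mathcal R$ of the $\ell$-plane satisfies
\begin{equation}\label{eul}
\mathcal Rw=1,\qquad\mathcal R\zeta=0\qquad\text{on }\Pi^\circ .
\end{equation}

\section{Fixed points}\label{fp}
Let $o$ be a fixed point of the torus. Choose holomorphic coordinates $z_1,z_2$, centered and unitary at $o$, which diagonalize the action. There are affine coordinates $y_1,y_2$ in the $\ell$-plane, centered at the vertex $\ell(o)$, with $y_a=|z_a|^2+O(|z|^4)$. Invariant analytic functions are convergent power series in $|z_1|^2,|z_2|^2$, and so extend analytically to a neighborhood of the vertex in the plane. If $F,G$ are two such functions, then
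\begin{equation}\label{jet}
F_kG_{\bar k}=\sum_{a=1}^2\frac{\pa F}{\pa y_a}\frac{\pa G}{\pa y_a}\,y_a+O(|y|^2).
\end{equation}

\begin{lemma}
The functions $w,\zeta$ are coordinates in the plane near the vertex.
\end{lemma}
\begin{proof}
By (\ref{eul}), the vertex is not the origin, and $\zeta$ is an analytic function of the polar angle. The leading term of $\zeta-\zeta(o)$ is therefore a nonzero multiple of $q^n$, where $n\ge1$ and $q=c_1|z_1|^2+c_2|z_2|^2\not\equiv0$. In view of (\ref{eul}), it suffices to show that $n=1$.

If $n\ge2$, then $Q=L\zeta$ vanishes at $o$, so that $Q=O(|\zeta-\zeta(o)|)=O(|z|^{2n})$. Hence $q^n$ is harmonic on $\mathbb C^2$. However, its Laplacian is a positive multiple of
\[
q^{n-2}\bigl[(n-1)(c_1^2|z_1|^2+c_2^2|z_2|^2)+(c_1+c_2)q\bigr],
\]
and the bracket is positive at $z=(1,1)$.
\end{proof}

\begin{proposition}\label{kill}
The functions $\phi,\psi$ are Killing potentials and, for some constant $\kappa$,
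\begin{equation}\label{conic}
g(\nabla\phi,\nabla\psi)+\kappa\,|\psi\nabla\phi-\phi\nabla\psi|^2=0 .
\end{equation}
\end{proposition}
\begin{proof}
Read as a formula for $\mathrm D^2\zeta$, equation (\ref{zjk}) shows that $\nu$ extends to an analytic function of $\zeta$ near the vertex. Set
\[
v=w-\tfrac12{\textstyle\int}\nu\,d\zeta,\qquad\varpi=1-\nu^2/4-\nu'/2,\qquad B=v_k\zeta_{\bar k},\qquad D=v_kv_{\bar k},\qquad E=(\nu-\nu_0)Q .
\]
Then $b=B+\nu C/2$ and $A=D+\nu B+\nu^2C/4$, while (\ref{wjk}) and (\ref{zjk}) become
\begin{equation}\label{vz}
\zeta_{jk}=-v_j\zeta_k-\zeta_jv_k,\qquad v_{jk}=-v_jv_k+\varpi\zeta_j\zeta_k .
\end{equation}
We use $v,\zeta$ as coordinates, and as subscripts for partial derivatives. The identities derived below in $\Pi^\circ$ persist on a neighborhood of the vertex in the plane.

Let $\mathsf Z,\mathsf V$ be the self-adjoint operators on $(1,0)$-forms with the matrices $\zeta_{j\bar k}$ and $v_{j\bar k}$. By (\ref{ric}.c) and (\ref{vz}),
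\begin{equation}\label{mat}
\begin{aligned}
\mathsf Z\,\pa v&=\pa B+B\,\pa v-\varpi C\,\pa\zeta,&\qquad\mathsf Z\,\pa\zeta&=\pa C+C\,\pa v+B\,\pa\zeta,\\
\mathsf V\pa v&=\pa D+D\,\pa v-\varpi B\,\pa\zeta,&\qquad\mathsf V\pa\zeta&=\pa B+B\,\pa v+D\,\pa\zeta .
\end{aligned}
\end{equation}
Equation (\ref{D}) reads $2C_\zeta=\nu C+Q$. Comparing the traces of $\mathsf Z$ and $\mathsf V$ with (\ref{box}), we obtain
\begin{gather}
B_v=C_\zeta=(\nu C+Q)/2,\label{Bv}\\
\Box v=D_v+2D+B_\zeta=P-\Psi-\nu Q/2+D+\varpi C.\label{bv}
\end{gather}

Next, $w_{j\bar k}\zeta_k=b_j+bv_j+(D+\nu B/2)\zeta_j$ by (\ref{ric}.c). Thus (\ref{ric}.b), (\ref{E}) and (\ref{box}) give
\[
\zeta_{jk\bar k}=Q_j+2\Psi\zeta_j-4bv_j .
\]
By (\ref{vz}), the same $1$-form equals $-(\mathsf V\pa\zeta+\mathsf Z\,\pa v+\Box\zeta\,\pa v+\Box v\,\pa\zeta)$. The coefficients of $\pa\zeta$ yield
\[
Q_\zeta+2\Psi=-(2B_\zeta+D-\varpi C+\Box v).
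\]
Here $Q_\zeta=(2\nu_0-\nu)Q-2P$ by (\ref{dPQ}). Eliminating $P-\Psi$ with the aid of (\ref{bv}), we get
\begin{equation}\label{Dv}
D_v=B_\zeta+D+\varpi C-2E .
\end{equation}

In view of (\ref{mat}), (\ref{Bv}) and (\ref{Dv}), self-adjointness of $\mathsf Z$ and $\mathsf V$ amounts to
\[
(C_v+C)D=(B_\zeta-\varpi C)C,\qquad CD_\zeta-DC_\zeta=2EB .
\]
Hence
\begin{equation}\label{DC}
(D/C)_v=2(D/C+\varpi-E/C),\qquad(D/C)_\zeta=2EB/C^2 .
\end{equation}
As $E_v=-2E$ and $B_v=C_\zeta$, equality of the mixed derivatives in (\ref{DC}) gives
\begin{equation}\label{div}
2EB\,(C_v+2C)=C^2(E_\zeta-\varpi'C).
\end{equation}

Integrating (\ref{Bv}), we find that $C=e^{w-3v}[c(v)+t(\zeta)]$ for analytic functions $c$ and $t$, and so $C_v+2C=e^{w-3v}c'(v)$. Here $t$ is nonconstant since $Q\not\equiv0$, and $c$ is nonconstant by Lemma~\ref{umb}. By (\ref{jet}), $C=0$ and $dC\ne0$ at the vertex. The zero set of $C$ is thus an analytic curve through the vertex, along which neither $v$ nor $\zeta$ is constant.

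Suppose that $\nu\not\equiv\nu_0$. Then $E$ and $C_v+2C$ have only isolated zeros on this curve. By (\ref{div}), $dB=0$ along the curve, and in particular at the vertex. According to (\ref{jet}), both products $(\pa v/\pa y_a)(\pa\zeta/\pa y_a)$ then vanish there. As $dv\wedge d\zeta\ne0$, after relabeling we have $d\zeta=Z\,dy_1$ at the vertex, with $Z\ne0$. Now (\ref{jet}) gives $dC=Z\,d\zeta$, so that $B_v=C_\zeta=Z\ne0$. This contradicts $dB=0$.

Hence $\nu=\nu_0$, and $\phi,\psi$ are Killing potentials by (\ref{phps}) and (\ref{pot}). We may take $e^{2v}=\phi\psi$. Then $\log\phi=v+\delta\zeta$ and $\log\psi=v-\delta\zeta$, where $\delta^2=-\varpi$ is a positive constant. By (\ref{DC}) with $E=0$, the function $D+\varpi C$ is a constant multiple of $\phi\psi\,C$. This is (\ref{conic}), since
\[
g(\nabla\phi,\nabla\psi)=2\phi\psi(D+\varpi C),\qquad|\psi\nabla\phi-\phi\nabla\psi|^2=8\delta^2\phi^2\psi^2C .\qedhere
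\]
\end{proof}

\section{The moment polygon}\label{mp}
From now on $\ell=(\phi,\psi)$. On invariant functions, $2L$ is the Laplacian associated with the measure $\psi^m\phi^{-m-2}d\phi\,d\psi$ on $\Pi$.

\emph{The constant $\kappa$ in {\rm(\ref{conic})} is nonzero.} Otherwise, by (\ref{orth}), $|\nabla\phi|^2$ would be a function of $\phi$, and $|\nabla\psi|^2=\Theta(\psi)$. By (\ref{gam}), $\Gamma$ would be a function of $\phi$ as well as of $\psi$, and hence constant. Moreover, $\psi\Theta'+(m-1)\Theta=\mu-2\Gamma\psi^2$, contrary to Lemma~\ref{ends}.

For $\xi\in\mathbb C$, let $S_\xi=\xi^2\phi-\xi+\kappa\psi$ and $n_\xi=dS_\xi=\xi^2d\phi+\kappa\,d\psi$. At each point of $\Pi$, let $x,y$ be the roots of $\xi\mapsto S_\xi$, so that
\begin{equation}\label{xy}
\phi=\frac1{x+y},\qquad\kappa\psi=\frac{xy}{x+y},\qquad S_\xi=\frac{(x-\xi)(y-\xi)}{x+y}.
\end{equation}
These are ambitoric coordinates in the sense of \cite{acg}. The local solutions that we are about to meet are of the Kerr-NUT-de Sitter type; cf.\ \cite{clp}.

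Equation (\ref{conic}) states that $g(n_x,n_y)=0$. On $\Pi^\circ$ the roots are therefore real and distinct, say $x>y$, and they form orthogonal coordinates. On the interior of a side of $\Pi$, the Gram matrix of $d\phi,d\psi$ has rank one, with the conormal as its kernel. Thus $n_x$ or $n_y$ is conormal to the side, and every side lies on a line $S_\xi=0$.

\begin{lemma}\label{tri}
The polygon $\Pi$ is a triangle, and $\Pi^\circ$ is given by $\xi_1<y<\xi_2<x<\xi_3$ for some positive constants $\xi_1,\xi_2,\xi_3$.
\end{lemma}
\begin{proof}
Let $I,I'$ be the ranges of $x,y$ on $\Pi^\circ$. They are bounded open intervals whose closures avoid $0$, as $xy=\kappa\psi/\phi$. If $S_\xi$ vanishes on a side, then $\xi\notin I\cup I'$. Since $\Pi^\circ$ is determined by the signs of these functions $S_\xi$, it corresponds under (\ref{xy}) to the entire intersection of $I\times I'$ with the sector $x>|y|$.

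The rectangle $I\times I'$ cannot meet the boundary of the sector. Indeed, $\phi$ is bounded on $\Pi$, and $\pa\Pi$ contains no arc of the hyperbola $4\kappa\ph\psi=1$. So $\Pi^\circ$ corresponds to the whole rectangle, $x+y>0$ on its closure, and the sides of $\Pi$ correspond to the endpoints of $I$ and $I'$.

No two endpoints add up to zero, so no two sides are parallel. By Section~\ref{kp}, $\Pi$ is not a quadrilateral. Hence the disjoint intervals $I,I'$ share an endpoint, and all endpoints are positive.
\end{proof}

From $\mathrm D^2\phi=\mathrm D^2\psi=0$ and (\ref{xy}) one finds that
\[
\mathrm D^2x=\frac{2\,dx^2}{x+y}+\frac{4x\,dx\,dy}{x^2-y^2},
\]
and likewise with $x,y$ interchanged. By (\ref{orth}), the $y$-derivative of $\log|\nabla x|^2$ is $2x/(x^2-y^2)$. Therefore
\[
|\nabla x|^2=\frac{x+y}{x-y}\,X(x),\qquad|\nabla y|^2=-\frac{x+y}{x-y}\,X(y)
\]
for a function $X$ on $(\xi_1,\xi_2)\cup(\xi_2,\xi_3)$.

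The measure defining $2L$ is a multiple of $(xy)^m(x-y)(x+y)^{-1}dx\,dy$. By (\ref{gam}),
\[
2L\log(xy)=(x+y)^2[\mu\kappa^2(xy)^{-2}-\lambda].
\]
The variables separate, and for some constant $c_0$ we get
\begin{equation}\label{ode}
\xi X'+(m-1)X=R(\xi),\qquad R(\xi)=-\lambda\xi^4+c_0\xi^2-\mu\kappa^2 .
\end{equation}

As $\nabla S_{\xi_i}=0$ over the $i$th side, $X(\xi_i)=0$ for $i=1,2,3$. Thus $X$ is a single smooth solution of (\ref{ode}) on $[\xi_1,\xi_3]$. On the $i$th side, $|\nabla S_{\xi_i}|^2/S_{\xi_i}$ has the limit $-X'(\xi_i)$. The primitive conormals of the triangle add up to zero, and so
\[
\sum_i1/X'(\xi_i)=\sum_i\xi_i^2/X'(\xi_i)=0 .
\]
These relations determine the three numbers $X'(\xi_i)$ up to a common factor. Namely, for some constant $c$,
\[
X'(\xi_i)=-2cF'(\xi_i^2),\qquad\text{where}\quad F(s)=\prod_i(s-\xi_i^2)=s^3-s_1s^2+s_2s-s_3 .
\]
Lagrange interpolation for $R$, as a quadratic polynomial in $\xi^2$, gives $\lambda=2c\sum_i\xi_i$. Hence $c>0$.

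The function $\xi^{m-1}X+c\,\xi^{m-2}F(\xi^2)$ now has double zeros at $\xi_1,\xi_2,\xi_3$. Its derivative has at least five positive zeros, and equals $\xi^{m-3}$ times
\[
c(m+4)\xi^6-\lambda\xi^5-c(m+2)s_1\xi^4+c_0\xi^3+cms_2\xi^2-\mu\kappa^2\xi-c(m-2)s_3 .
\]
Whatever the signs of $c_0$ and $m-2$, the coefficients of this polynomial change sign at most four times. This contradicts Descartes' rule of signs. \emph{Hence $\Lambda\equiv0$ or $\beta\equiv0$.}

\section{The classification}\label{cl}
\begin{theorem}\label{main}
Let $(M,g)$ be a compact K\"ahler surface, and let $h=g/\phi^2$ be $m$-quasi-Einstein, $0<m<\infty$, with a nonconstant potential $f$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $M$ is $\CP^2$ or $\mathbb F_n$ with $n\ge1$, and $\phi,f$ are functions of a special K\"ahler-Ricci potential. The triple $g,\phi,f$ is invariant under a holomorphic action of $\mathrm{SU}(2)$ with three-dimensional principal orbits.
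\item[\rm(ii)] $M=\CP^1\times\CP^1$, the metric $g$ is a product whose second factor is round, and $\phi,f$ are functions on the first factor.
\end{enumerate}
In particular, no blow-up of $\CP^2$ at two or more points carries a nontrivial conformally K\"ahler quasi-Einstein metric.
\end{theorem}
\begin{proof}
The universal covering of $M$ is compact by Section~\ref{qs}. On it, $\Lambda\equiv0$ or $\beta\equiv0$ by Section~\ref{mp}. Proposition~\ref{flat} then gives (ii), or Proposition~\ref{dep} gives (i). In the latter case the action of $\mathrm{SU}(2)$ is the lift of its action on $N$ that preserves the connection $\alpha$.

Either way, the covering is a rational surface, with holomorphic Euler characteristic $1$. As that invariant is multiplicative under finite coverings, $M$ is simply connected.
\end{proof}

We do not know whether case (ii) occurs.

\section{Hermitian Ricci tensors}\label{hr}
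Apostolov and Gauduchon \cite{ag} proved that a compact Hermitian surface with $J$-invariant Ricci tensor is locally conformally K\"ahler. Their result allows us to omit the conformally K\"ahler hypothesis from the next theorem.

\begin{theorem}\label{lpp}
Let $h$ be a nontrivial $m$-quasi-Einstein Hermitian metric with $J$-invariant Ricci tensor on a compact complex surface $M$. Then $M$ is the one-point blow-up of $\CP^2$, and $m$ determines $h$ up to isometry and scaling. If $m>1$, then $h$ is the L\"u-Page-Pope metric.
\end{theorem}
\begin{proof}
As $\pi_1M$ is finite, the result of \cite{ag} gives $h=g/\phi^2$ with $g$ K\"ahler, and Theorem~\ref{main} applies. By (\ref{conf}), $\phi$ is a Killing potential. So is $\psi$, because (\ref{E}) can be written as
\begin{equation}\label{E2}
\Ric+(m+2)\phi^{-1}\nabla d\phi-m\psi^{-1}\nabla d\psi=2\Gamma g .
\end{equation}

We claim that \emph{$\phi,\psi$ are affine functions of a potential $\tau$ satisfying {\rm(\ref{skr})}.} In case (i) this is clear, as a function of $\tau$ is a Killing potential only if it is affine. In case (ii) it is clear unless $d\phi,d\psi$ are linearly independent over $\mathbb R$. The first sphere would then be round, and $\phi,\psi$ would differ from their positive mean values $\phi_0,\psi_0$ by first spherical harmonics. As $\Gamma$ is constant, (\ref{E2}) would make $(m+2)\phi_0/\phi-m\psi_0/\psi$ constant, which contradicts independence.

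Let $(\ )'=d/d\tau$, and set $p=\phi'/\phi$, $q=\psi'/\psi$, $\chi=a'/a$. Then $(p-q)\phi\psi$ is a nonzero constant, $2w'=(m+2)p-mq$, and $\Delta\tau=\Theta'+\chi\Theta$. Solving (\ref{gam}), we get
\begin{equation}\label{sol}
\Delta\tau=(2w'+p+q)\Theta+\frac{\lambda\phi^{-2}-\mu\psi^{-2}}{p-q},\qquad
2\Gamma=\frac{p\mu\psi^{-2}-q\lambda\phi^{-2}}{p-q}-pq\Theta .
\end{equation}
Differentiating the second equality and using the first, we find that $2\Gamma'=pq(\chi-2w')\Theta$.

On the other hand, $\eta=\Gamma\omega+w''i\pa\tau\wedge\bpa\tau$ is closed. Thus $\Gamma'd\tau\wedge\omega=w''d\tau\wedge i\pa\bpa\tau$, that is, $2\Gamma'=w''\chi\Theta$. Since $pq-w''=(p+q)w'$ and $w$ is nonconstant, the two expressions for $\Gamma'$ give
\[
2pq=\chi(p+q).
\]

In case (ii), $\chi=0$, so that one of $\phi,\psi$ is constant, as is $\Gamma$. Equation (\ref{gam}) for the other one contradicts Lemma~\ref{ends}, with $s=m$ or $s=-m-2$. Hence we are in case (i), and $\chi=1/\tau$. After rescaling $\tau$ and $h$, and adding a constant to $f$, we have $\phi=|1+\tau|$ and $\psi=|1-\tau|$.

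Set $r=(1-\tau)/(1+\tau)$ and $U=4\Theta/\phi^2$. Neither $r$ nor $1+r$ has zeros, and
\begin{equation}\label{hU}
h=\frac{dr^2}U+\frac U4\alpha^2+\frac{|1-r^2|}4g_N,\qquad
\frac d{dr}\Bigl[(1-r^2)|r|^m\frac Ur\Bigr]=(1-r^2)|r|^m\Bigl(\frac\mu{r^2}-\lambda\Bigr),
\end{equation}
the second equation being (\ref{kim}). Also, $U$ vanishes at the extreme values of $r$. There, by (\ref{sol}),
\begin{equation}\label{crit}
2\Delta\tau=\lambda r-\mu/r,\qquad8\Gamma=(1+r)(\lambda+\mu/r).
\end{equation}

Suppose that $M=\CP^2$. Then $r=1$ at the isolated critical point of $\tau$, and $r=r_1$ on the critical line, with $0<r_1\ne1$. By Lemma~\ref{ends}, the value of $\Delta\tau$ at the point is $-2$ times its value on the line. So $k=\mu/\lambda$ equals $r_1(2r_1+1)/(r_1+2)$. By (\ref{hU}), the function
\[
I(s)=\int_1^{r_1}(r^2-1)(1-k/r^2)(r/\sqrt k\,)^s\,dr
\]
vanishes at $s=m$. This is impossible, as $I$ is increasing and $I(0)=(r_1-1)^4/(3r_1+6)>0$.

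Thus $M=\mathbb F_n$ with $n\ge1$. Let $r_\pm$ be the values of $r$ on the two critical curves. By Lemma~\ref{ends} and (\ref{crit}), $\mu=\lambda r_+r_-$, and so
\[
8\Gamma=\lambda(1+r_+)(1+r_-)>0
\]
on both curves. The restriction of $\eta$ to them is $\Gamma\omega$, while $c_1(M)$ has the degrees $2\pm n$ on them. Hence $n=1$, and their areas, which are proportional to $|\tau_\pm|$, are in the ratio $3:1$.

Write $|r_\pm|=e^{-u\pm t}$, choosing the labels so that $t>0$. The condition on the areas means that $2|r_+-r_-|=|1-r_+r_-|$, that is, $|\sinh u|=2\sinh t$. Integrating (\ref{hU}), we also obtain
\begin{equation}\label{uni}
2u=\log\frac{F_{m+2}(t)}{F_m(t)},\qquad\text{where}\quad F_m(t)=\int_0^t\sinh(ms)\sinh s\,ds .
\end{equation}
In particular $u>0$, so $\sinh u=2\sinh t$. This relation defines $u$ as a function of $t$ with $du/dt>1$.

The function $s\coth(ms)$ of $s$ has derivative at most $1$. Therefore
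\[
\frac\pa{\pa m}\frac{F_m'(t)}{F_m(t)}
=\frac{F_m'(t)}{F_m(t)^2}\int_0^t[t\coth(mt)-s\coth(ms)]F_m'(s)\,ds
\le\frac{F_m'(t)}{F_m(t)^2}\int_0^tF_m(s)\,ds\le1 .
\]
The last inequality holds because $F_m'$ is log-concave, and hence so are its iterated integrals. The $t$-derivative of the right-hand side of the first equality in (\ref{uni}) is thus at most $2$, and (\ref{uni}) has at most one solution $t$.

Consequently, $m$ determines the range of $|r|$. Given $\lambda$, it then determines $\mu$ and $U$. Smoothness of $h$ fixes the period of $\alpha$ along the fibres, and $n=1$ fixes the area of the round metric $g_N$. This proves uniqueness. For $m>1$ the L\"u-Page-Pope metric satisfies our hypotheses \cite[Section~3]{bhjm}, and so is the metric $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acg}Apostolov, V., Calderbank, D.M.J., Gauduchon, P.: Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures. J. reine angew. Math. \textbf{721}, 109--147 (2016)

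\bibitem{ag}Apostolov, V., Gauduchon, P.: The Riemannian Goldberg-Sachs theorem. Internat. J. Math. \textbf{8}, 421--439 (1997)

\bibitem{bhjm}Batat, W., Hall, S.J., Jizany, A., Murphy, T.: Conformally K\"ahler geometry and quasi-Einstein metrics. arXiv:1502.07140

\bibitem{csw}Case, J., Shu, Y.-J., Wei, G.: Rigidity of quasi-Einstein metrics. Differential Geom. Appl. \textbf{29}, 93--100 (2011)

\bibitem{clp}Chen, W., L\"u, H., Pope, C.N.: General Kerr-NUT-AdS metrics in all dimensions. Classical Quantum Gravity \textbf{23}, 5323--5340 (2006)

\bibitem{clw}Chen, X., LeBrun, C., Weber, B.: On conformally K\"ahler, Einstein manifolds. J. Amer. Math. Soc. \textbf{21}, 1137--1168 (2008)

\bibitem{delzant}Delzant, T.: Hamiltoniens p\'eriodiques et images convexes de l'application moment. Bull. Soc. Math. France \textbf{116}, 315--339 (1988)

\bibitem{d}Derdzinski, A.: Special biconformal changes of K\"ahler surface metrics. arXiv:1103.6257

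\bibitem{dm}Derdzinski, A., Maschler, G.: Special K\"ahler-Ricci potentials on compact K\"ahler manifolds. J. reine angew. Math. \textbf{593}, 73--116 (2006)

\bibitem{dk}DeTurck, D.M., Kazdan, J.L.: Some regularity theorems in Riemannian geometry. Ann. Sci. \'Ecole Norm. Sup. \textbf{14}, 249--260 (1981)

\bibitem{drt}Dung, N., Ribeiro Jr, E., Tran, H.: Conformally K\"ahler Ricci shrinkers with isoparametric potential. arXiv:2612.13147

\bibitem{hall}Hall, S.J.: Quasi-Einstein metrics on hypersurface families. J. Geom. Phys. \textbf{64}, 83--90 (2013)

\bibitem{hm}Hall, S.J., Murphy, T.: Approximating Ricci solitons and quasi-Einstein metrics on toric surfaces. arXiv:1511.03854

\bibitem{kk}Kim, D.-S., Kim, Y.H.: Compact Einstein warped product spaces with nonpositive scalar curvature. Proc. Amer. Math. Soc. \textbf{131}, 2573--2576 (2003)

\bibitem{kuiper}Kuiper, N.H.: On conformally-flat spaces in the large. Ann. of Math. \textbf{50}, 916--924 (1949)

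\bibitem{lebrun}LeBrun, C.: Einstein metrics on complex surfaces. In: Geometry and Physics, Aarhus, 1995, pp. 167--176. Dekker, New York (1997)

\bibitem{lpp}L\"u, H., Page, D.N., Pope, C.N.: New inhomogeneous Einstein metrics on sphere bundles over Einstein-K\"ahler manifolds. Phys. Lett. B \textbf{593}, 218--226 (2004)

\bibitem{m11}Maschler, G.: Conformally K\"ahler base metrics for Einstein warped products. Differential Geom. Appl. \textbf{29}, 85--92 (2011)

\bibitem{m17}Maschler, G.: Conformally K\"ahler Ricci solitons and base metrics for warped product Ricci solitons. Pacific J. Math. \textbf{286}, 361--384 (2017)

\bibitem{nomizu}Nomizu, K.: On local and global existence of Killing vector fields. Ann. of Math. \textbf{72}, 105--120 (1960)

\bibitem{pontecorvo}Pontecorvo, M.: On twistor spaces of anti-self-dual Hermitian surfaces. Trans. Amer. Math. Soc. \textbf{331}, 653--661 (1992)

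\bibitem{qian}Qian, Z.: Estimates for weighted volumes and applications. Quart. J. Math. Oxford \textbf{48}, 235--242 (1997)

\bibitem{rt}Ribeiro Jr, E., Tran, H.: Steady conformally K\"ahler Ricci solitons with isoparametric potential. arXiv:2610.40994

\bibitem{wz}Wang, X.-J., Zhu, X.: K\"ahler-Ricci solitons on toric manifolds with positive first Chern class. Adv. Math. \textbf{188}, 87--103 (2004)

\end{thebibliography}
\end{document}
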